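# A size-independent many-body gap for interacting hardcore bosons on a wheel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardcore bosons on an $L$-site ring, with hopping $s$ from every site to one center site, are expected to form a condensate that is protected by a gap. We prove this. For every $s>0$, every filling and all interactions $|V|\le 2t$, the gap at fixed particle number is at least $s-o(1)$ as $L\to\infty$. The bound survives on-site disorder, and the ring may be replaced by any graph of bounded weighted degree. Its constant is optimal, and it fails for $V<-2t$. The gap also stays bounded, so it does not grow like $\sqrt L$. The proof compares the wheel with a ring in a symmetry-breaking field and shows, from the Lee–Yang theorem, that fixing the particle number cannot lower the gap of that ring.

---

Hardcore bosons (HCB) on a ring only quasi-condense. Coupling all ring sites to a center site is a simple way to restore Bose–Einstein condensation. Its usefulness depends on whether a gap separates the condensate from its excitations, and on whether that gap survives interactions and large sizes.

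Tennie, Vedral and Schilling solved the limit without ring hopping [1]. Máté *et al.* argued for a gap on the full wheel and supported this numerically [2]. Their formula measures the distance from the ground state to the edge of the unperturbed band, with further levels in between. Wilke, Köhler, Palm and Paeckel proposed a complete solution with a protecting scale $s\sqrt L$, and found numerically that the condensate tolerates nearest-neighbor repulsion [3]. The same scale underlies a later qubit proposal [4]. As we explain below, that solution does not hold for more than one particle. To our knowledge, no size-independent lower bound on the gap of the wheel has been proved, even at $V=0$.

Gaps were recently derived from the Lee–Yang theorem by Rayudu and Takahashi [5] and, with the sharp constant, by Bravyi, Gosset, Liu and Wong [6]; see also Wei [7]. These theorems need a field on every site that breaks particle-number conservation. The wheel has no such field, so they give no bound for it.

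Here we prove the gap for the number-conserving wheel, with interactions and disorder, at arbitrarily weak coupling to the center.

***Gap theorem via a wheel-to-field mapping.—*** Write $S_j^+=h_j^\dagger$, $S_j^z=n_j-\frac12$ and $S^a=\sum_{j=1}^LS_j^a$. We consider $N=\rho L$ bosons with

$$
H=H_0-s\,(S^+h_\odot+S^-h_\odot^\dagger)+u_\odot(n_\odot-\tfrac12),
$$

$$
H_0=\sum_{i<j}\big[-t_{ij}(h_i^\dagger h_j+\mathrm{h.c.})+V_{ij}S_i^zS_j^z\big]+\sum_ju_jS_j^z ,
$$

where $\odot$ is the center site. We assume

$$
|V_{ij}|\le2t_{ij},\qquad \sum_it_{ij}\le J,\qquad |u_j|,|u_\odot|\le J,\qquad \rho_0\le\rho\le1-\rho_0 . \tag{1}
$$

Constants $c,C>0$ depend only on $s,J,\rho_0$. The symbol $o(1)$ refers to $L\to\infty$, uniformly under (1). Eigenvalues are written $E_0\le E_1\le\dots$, and $\Delta=E_1(H)-E_0(H)$ is the gap in the $N$-particle sector.

The reference system is the ring alone, in a field:

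$$
K(s')=H_0-\mu S^z-s'S^x,\qquad e(s')=E_0(K(s')),\qquad K=K(s)-e(s).
$$

Let $\Omega$ be the ground state of $K$ and $\gamma$ its gap. Choose $\mu$ so that $\langle S^z\rangle_\Omega=\bar M:=N-\frac{L+1}2$, and put $m=\langle S^x\rangle_\Omega/L$. By Ref. [6], $\gamma\ge s$.

**Theorem 1.** *Fix $s,J,\rho_0>0$ and assume (1). Then*

$$
s-o(1)\le\gamma-o(1)\le\Delta\le C .
$$

*Moreover, $E_0(H)=e(s)+\mu\bar M+O(1)$. The ground state is a condensate, with zero-momentum occupation $\langle S^+S^-\rangle/L=m^2L\,(1+o(1))$ and $m\ge c$.*

The ground state is unique for each $L$ by the Perron–Frobenius theorem. By compactness of the couplings, it follows that $\Delta\ge c$ for all $L$.

The proof passes through a ring whose particle number is pinned by a quadratic penalty:

$$
K_U=K+UZ^2,\qquad Z=(S^z-\bar M)/\sqrt L .
$$

**Proposition 1.** *For fixed $U>0$, $\;E_1(K_U)-E_0(K_U)\ge\gamma-o(1)$.*

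**Proposition 2.** *For fixed $U\ge2$, $\;\Delta\ge E_1(K_U)-E_0(K_U)-CU^{-1/4}-o(1)$.*

Letting $L\to\infty$ and then $U\to\infty$ gives the lower bound in Theorem 1. Complete proofs are in the Supplemental Materials.

Proposition 1 is the main step. The penalty is an average over imaginary, time-dependent chemical potentials of size $L^{-1/2}$. The Lee–Yang theorem controls such potentials up to size of order one. A subharmonicity argument over this growing range shows that they leave the gap unchanged, and the average can then be compared with harmonic oscillators.

For Proposition 2, a large penalty turns the particle number and its conjugate phase into one stiff oscillator. The remaining degrees of freedom are those of the wheel.

Several tools are classical: Gaussian fluctuations from the absence of zeros [8], subharmonicity as a source of exponential decay [9], and approximating Hamiltonians for mean-field couplings [10].

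***Interactions on the outer ring.—*** The clean ring has nearest-neighbor couplings $t,V$ and $u_j=0$. Writing the interaction as $Vn_jn_{j+1}$ only shifts $u_\odot$. The range $|V|\le2t$ includes all interaction strengths simulated in Ref. [3].

**Theorem 2.** *On the clean ring, let $N/L\to\rho\in(0,1)$.*

*(a) If $|V|\le2t$, then*

$$
s\le\liminf\Delta\le\limsup\Delta\le\frac{s}{2\sqrt{\rho(1-\rho)}}+4t .
$$

*(b) If $V=-2t$ and $\rho=\frac12$, then $\Delta\to s$ for every $t$.*

*(c) If $V<-2t$, then $\limsup_L\Delta=O(s^2)$ as $s\to0$.*

Thus neither the constant in $\Delta\ge s-o(1)$ nor the condition $V\ge-2t$ can be improved.

These results confirm the robust condensate seen in Ref. [3], but not the spectrum derived there. That spectrum has a lowest level $\simeq-s\sqrt L$ for $s\to\infty$. The exact value is $-s\sqrt{N(L+1-N)}$ [1], and the two agree only for $N=1$ and $N=L$. The derivation identifies the uniform bosonic mode of an auxiliary inner ring with the uniform fermionic mode. Once other particles are present, the Jordan–Wigner string makes these modes different. Theorem 1 also excludes the band with level spacing $O(1/L)$ that this solution places directly above the ground state.

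***Conclusion.—*** One center site is enough to give an interacting, disordered HCB condensate a true many-body gap. Its scale is set by a local problem, and any better lower bound on $\gamma$ transfers to the wheel. Increasing the coordination number does not make the gap diverge.

We do not obtain a rate for the $o(1)$ term or the reverse inequality $\Delta\le\gamma+o(1)$, and we make no claim for $V>2t$. A modulated coupling $se^{ik_0j}$ is covered only when a gauge transformation makes all hoppings positive.

---

# Supplemental Materials

## I. The ring in a field

Expand a ring state as $\psi=\sum_I\psi_I|I\rangle$, where $I$ is the set of sites with $S_j^x=-\frac12$. Put $f_\psi(z)=\sum_I\psi_I\prod_{j\in I}z_j$. Call $\psi$ *stable* if $f_\psi$ has no zero in the open unit polydisk, and *strictly stable* if it has none in the closed one.

A Suzuki–Fisher (SF) Hamiltonian is, up to a constant,

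$$
-\sum_{i<j}\sum_aJ^a_{ij}S_i^aS_j^a-\sum_j\mathbf b_j\cdot\mathbf S_j,\qquad J^x_{ij}\ge|J^y_{ij}|,|J^z_{ij}|,\quad b_j^x\ge0,
$$

with real coefficients. By (1), $K(s')$ is SF for $s'\ge0$. We use three known facts. The first two are due to Ref. [11] and follow from Facts 1–3 of Ref. [6]. The third is Theorem 1 of Ref. [6].

- **(F1)** If $H'$ is SF and $\tau\ge0$, then $e^{-\tau H'}$ preserves stability. Nonzero limits of stable vectors are stable.
- **(F2)** A stable vector and a strictly stable vector are never orthogonal.
- **(F3)** The gap of an SF Hamiltonian is at least $\min_jb_j^x$.

We also use two standard formulas. For a Hermitian $O$ and the ground state of any $H'$,

$$
\mathrm{gap}(H')\,\mathrm{Var}(O)\le\tfrac12\langle[O,[H',O]]\rangle . \tag{S1}
$$

For real functions $\chi_a$ of an observable with $\sum_a\chi_a^2=1$, the IMS localization formula is

$$
\sum_a\chi_aH'\chi_a-H'=-\tfrac12\sum_a[\chi_a,[\chi_a,H']] . \tag{S2}
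$$

Suppose there are boundedly many $\chi_a$, each changing by at most $\eta$ between neighboring eigenvalues, and $H'$ moves the observable by at most two steps. Then (S2) has norm at most $C\eta^2\|H'\|$.

The off-diagonal elements of $K$ in the occupation basis are nonpositive, so $\Omega$ has positive amplitudes. The mean $\langle S^z\rangle$ increases continuously from $-L/2$ to $L/2$ with $\mu$, which fixes $\mu$.

**Lemma 1.** *For large $L$ we have $|\mu|\le C$, $s\le\gamma\le C$ and $m\ge c$. Also $|e''(s')|\le CL$ for $s/2\le s'\le2s$.*

*Proof.* Comparing $\Omega$ with the empty and the filled ring gives $|\mu|(L/2-|\bar M|)\le CL$, so $|\mu|\le C$.

The bound $\gamma\ge s$ is (F3). The bound $\gamma\le C$ is (S1) with $O=S_j^y$, whose variance is $\frac14$.

Deleting off-diagonal elements of $K$ cannot lower its ground-state energy, so $K'=K+sS_j^x\ge0$. For $v=2S_j^x\Omega$ we have $\langle v|K'|\Omega\rangle=s/2$, $\langle v|K'|v\rangle\le C$ and $\langle\Omega|K'|\Omega\rangle=s\langle S_j^x\rangle$. Cauchy–Schwarz gives $\langle S_j^x\rangle\ge c$.

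Finally, second-order perturbation theory and (F3) give

$$
0\le-e''(s')\le s'^{-2}\langle[S^x,[K(s'),S^x]]\rangle\le CL .\qquad\blacksquare
$$

## II. Lee–Yang estimates for a time-dependent chemical potential

A *word* is a product

$$
W=e^{-\tau_0K}e^{\beta_1Z}e^{-\tau_1K}\cdots e^{\beta_nZ}e^{-\tau_nK},\qquad\tau_l\ge0,\quad\beta_l\in\mathbb C .
$$

Its duration is $T=\sum_l\tau_l$. The *kick* $\beta_l$ acts at time $\theta_l=\tau_0+\dots+\tau_{l-1}$. Put $|\beta|=\sum_l|\beta_l|$ and $B=\max_l|\beta_1+\dots+\beta_l|$. Multiplying all kicks by $\zeta$ gives a word $W(\zeta)$.

**Lemma 2.** *There is a number $\Gamma$, depending on the system but not on the word, such that $\|W\|\le\Gamma|\langle\Omega|W|\Omega\rangle|$ whenever $B\le\sqrt L$.*

*Proof.* For $|\phi|\le1$, the rotated operator $K_\phi=e^{i\phi S^z}Ke^{-i\phi S^z}$ is SF with $x$-field $s_\phi=s\cos\phi>0$. Let $|+\rangle$ be the state with all $S^x_j=\frac12$. The ground state $\Omega_\phi=e^{i\phi S^z}\Omega$ is a multiple of $\lim_{\tau\to\infty}e^{-\tau K_\phi}e^{i\phi S^z}|+\rangle$, so it is stable by (F1).

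It is even strictly stable (see also Ref. [7]). Suppose its polynomial vanished in the closed polydisk. Setting the coordinates to zero one at a time, we find a zero there at which some partial derivative is nonzero. The vector

$$
e^{\tau s_\phi S^x}e^{-\tau(K_\phi+s_\phi S^x)}\Omega_\phi=\Omega_\phi+O(\tau^2)
$$

has no zeros with all $|z_j|<e^{\tau s_\phi}$, because the first factor rescales the variables. But a simple zero moves only by $O(\tau^2)$, which is a contradiction.

By compactness there is $\eta>0$ such that $\Omega_\phi+\xi\varphi$ is strictly stable for all $|\phi|\le1$, $|\xi|\le\eta$ and unit vectors $\varphi$.

Now commute the imaginary parts of all kicks to the right. This writes $W$ as a scalar times $W'e^{i\phi S^z}$, where $|\phi|\le1$. The operator $W'$ is a product of factors $e^{-\tau K_{\phi'}}$ with $|\phi'|\le1$ and $e^{aS^z}$ with real $a$. By (F1) and (F2), for unit vectors $\varphi,\varphi'$ the quadratic polynomial

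$$
\xi\mapsto\langle\Omega+\bar\xi\varphi'|W|\Omega+\xi\varphi\rangle
$$

has no root in $|\xi|\le\eta$. Hence $|\langle\varphi'|W|\varphi\rangle|\le\eta^{-2}|\langle\Omega|W|\Omega\rangle|$. ∎

Since $\langle Z\rangle_\Omega=0$, we can write

$$
G(\tau):=\langle\Omega|Ze^{-|\tau|K}Z|\Omega\rangle=\sum_ag_a^2e^{-\omega_a|\tau|},\qquad\omega_a\ge\gamma .
$$

**Lemma 3.** *We have $G(0)\le4$. If $2B\le\sqrt L$, then*

$$
\langle\Omega|W|\Omega\rangle=\exp\Big[\tfrac12\sum_{l,l'}\beta_l\beta_{l'}G(\theta_l-\theta_{l'})+\mathcal R\Big],\qquad|\mathcal R|\le\frac{4B^2|\beta|}{\sqrt L}. \tag{S3}
$$

*If in addition $\sum_l\beta_l=0$ and $T>0$, the spectral radius of $W$ satisfies*

$$
\big|\log\mathrm{spr}\,W-\mathrm{Re}\,p(W)\big|\le\frac{4B^2|\beta|}{\sqrt L},\qquad p(W)=\tfrac12\sum_{j\in\mathbb Z}\sum_{l,l'}\beta_l\beta_{l'}G(\theta_l-\theta_{l'}+jT). \tag{S4}
$$

*Proof.* By Lemma 2, $\log\langle\Omega|W(\zeta)|\Omega\rangle=\sum_{k\ge2}a_k\zeta^k$ is analytic for $|\zeta|\le\kappa=\sqrt L/B$. Its real part is at most $\kappa\sqrt L|\beta|$, because $K\ge0$ and $\|Z\|\le\sqrt L$. The Borel–Carathéodory inequality gives $|a_k|\le2\sqrt L|\beta|\kappa^{1-k}$.

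The coefficient $a_2$ is the quadratic term in (S3), and summing over $k\ge3$ bounds $\mathcal R$. The bound on $a_2$ for a single kick gives $G(0)\le4$.

If the kicks sum to zero, all powers $W^j$ have the same $B$. Lemma 2 then gives $\mathrm{spr}\,W=\lim_j|\langle\Omega|W^j|\Omega\rangle|^{1/j}$, and (S4) follows from (S3). ∎

Let $\sigma_1\ge\sigma_2$ be the two largest singular values. Their product is the norm of the antisymmetric square $\wedge^2W$.

**Lemma 4.** *For words with imaginary kicks and fixed $T>0$, uniformly for bounded $|\beta|$,*

$$
\sigma_1(W)\sigma_2(W)\le\exp\big[p(W^\dagger W)-\gamma T+o(1)\big].
$$

*Proof.* The word $P=W^\dagger W$ has duration $2T$, and its kicks sum to zero. The number $p=p(P)$ is real and bounded. The logarithm of the spectral radius of an analytic matrix function is subharmonic [12]. Therefore so is

$$
v(\zeta)=\log\mathrm{spr}\big(\wedge^2P(\zeta)\big)-2\,\mathrm{Re}(\zeta^2p).
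$$

On $|\zeta|=L^{1/8}$, Eq. (S4) and $\mathrm{spr}(\wedge^2P)\le(\mathrm{spr}\,P)^2$ give $v\le O(L^{-1/8})$.

For $|\zeta|\le1$, applying (S4) to $P(\zeta)^\dagger P(\zeta)$ shows that $\|P(\zeta)\|$ is bounded uniformly in $L$. The Schwarz lemma then gives $\|\wedge^2P(\zeta)-\wedge^2P(0)\|=O(|\zeta|)$. Since $\|\wedge^2P(0)\|=e^{-2\gamma T}$ and $\gamma\le C$, we obtain $v\le-2\gamma T+o(1)$ on $|\zeta|=1/\log L$.

Apply the maximum principle in the annulus between these two circles. Seen from $\zeta=1$, the inner circle has harmonic measure

$$
\frac{\frac18\log L}{\frac18\log L+\log\log L}\to1 .
$$

Hence $v(1)\le-2\gamma T+o(1)$. Finally, $v(1)=2\log(\sigma_1\sigma_2)-2p$. ∎

## III. Pinning the particle number: proof of Proposition 1

Fix $U,\epsilon>0$. Put $A=e^{-\epsilon K}$ and

$$
\mathcal T=A^{1/2}e^{-\epsilon UZ^2}A^{1/2},
$$

with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$. For integers $n,k\ge1$ define

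$$
W_b=A^k\prod_{l=1}^n\big(A^{1/2}e^{ib_lZ}A^{1/2}\big)A^k,\qquad Q=\mathbb E\,W_b=A^k\mathcal T^nA^k .
$$

Here the $b_l$ are independent centered Gaussians of variance $2\epsilon U$. We have

$$
\lambda_j^{n+2k}\le\lambda_j(Q)\le\lambda_j^n . \tag{S5}
$$

The upper bound follows from $A\le1$. For the lower bound, $Q$ has the spectrum of $\mathcal T^{n/2}A^{2k}\mathcal T^{n/2}$. On the span of the top $j$ eigenvectors of $\mathcal T$, Jensen's inequality gives $\langle A^{2k}\rangle\ge\langle A\rangle^{2k}\ge\langle\mathcal T\rangle^{2k}\ge\lambda_j^{2k}$.

**Step 1: each $W_b$ is close to rank one.** Let

$$
q(b)=\tfrac12\sum_{l,l'}b_lb_{l'}G(\epsilon(l-l')),\qquad\delta=\frac2{e^{2s\epsilon k}-1},
$$

and take $k$ so large that $\delta<\frac12$.

The periodic repetition of $W_b^\dagger W_b$ consists of blocks of kicks, two per period. Each block contributes $-q$ to $p$. For $\theta,\theta'\le0$, the kernel $e^{-\omega|\theta-\theta'|}-e^{\omega\theta}e^{\omega\theta'}$ is positive semidefinite. By Cauchy–Schwarz, the cross term of two blocks separated by a time $d$ is therefore at most $2qe^{-sd}$. Blocks that are $j$ apart have $d\ge2\epsilon kj$. Thus $p(W_b^\dagger W_b)\le-2(1-\delta)q$.

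For unit vectors $\varphi,\varphi'$,

$$
\big|\langle\varphi'|W|\varphi\rangle\langle\Omega|W|\Omega\rangle-\langle\varphi'|W|\Omega\rangle\langle\Omega|W|\varphi\rangle\big|\le\sigma_1\sigma_2 .
$$

Also $\langle\Omega|W_b|\Omega\rangle=e^{-q+o(1)}$ by (S3). Put $X_b=e^{q}\,W_b|\Omega\rangle\langle\Omega|W_b$. Lemma 4 now gives, uniformly for bounded $b$,

$$
\|W_b-X_b\|\le e^{-\gamma\epsilon n-(1-2\delta)q(b)}+o(1). \tag{S6}
$$

**Step 2: comparison with oscillators.** For each $L$, introduce finitely many harmonic oscillators with

$$
\tilde K=\sum_a\omega_a\alpha_a^\dagger\alpha_a,\qquad\tilde Z=\sum_ag_a(\alpha_a+\alpha_a^\dagger).
$$

Tildes denote the corresponding objects. By Wick's theorem, (S3) holds for this model with $\mathcal R=0$.

The operator $\tilde W_b^\dagger\tilde W_b$ is a multiple of a displaced copy of $e^{-2T\tilde K}$. Its top eigenvector is a coherent state and overlaps the vacuum, so its top eigenvalue is $e^p$. Hence Lemma 4, (S5) and (S6) hold for the oscillators too.

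We also have

$$
\tilde\lambda_2\le e^{-\epsilon\gamma}\tilde\lambda_1,\qquad\tilde\lambda_1\ge e^{-4\epsilon U}. \tag{S7}
$$

Indeed, in rescaled position coordinates, Mehler's kernel of $\tilde A$ is proportional to

$$
\exp\big(-\tfrac12x\cdot\Lambda x-\tfrac12y\cdot\Lambda y+x\cdot y\big),\qquad\Lambda=\mathrm{diag}(\cosh\epsilon\omega_a).
$$

Multiplying by $e^{-\epsilon U\tilde Z^2/2}$ on both sides gives an operator with the spectrum of $\tilde{\mathcal T}$, and adds a positive semidefinite matrix to $\Lambda$. An orthogonal change of coordinates then yields a product of Mehler kernels with frequencies at least $\gamma$. The second bound in (S7) follows from Jensen's inequality in the vacuum and $G(0)\le4$.

Restrict the average over $b$ to a large ball. The part discarded from $Q$ is uniformly small, since $\|W_b\|\le1$. The average of $X_b$ over the ball is $Y_1e^qY_2^\dagger$, where $Y_1$ and $Y_2$ map a square-integrable function $f$ on the ball to $\mathbb E[fW_b\Omega]$ and $\mathbb E[fW_b^\dagger\Omega]$. Its singular values are those of

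$$
(Y_1^\dagger Y_1)^{1/2}\,e^q\,(Y_2^\dagger Y_2)^{1/2}.
$$

The integral kernels of $Y_i^\dagger Y_i$ are expectations of words in $\Omega$. By (S3) they agree with the oscillator kernels up to $o(1)$. The square root is uniformly norm continuous [13], so the singular values agree up to $o(1)$ as well.

Next, $\mathbb E\,e^{-q}$ is the vacuum expectation of $\tilde{\mathcal T}^n$, and so is at most $\tilde\lambda_1^n$. Combine this with (S6), Weyl's inequality and Jensen's inequality, and let the ball grow. The result is

$$
|\lambda_j(Q)-\lambda_j(\tilde Q)|\le2\big(e^{-\epsilon\gamma}\tilde\lambda_1^{1-2\delta}\big)^n+o(1). \tag{S8}
$$

**Step 3: the gap of $\mathcal T$.** Take any sequence of systems with $L\to\infty$. Pass to a subsequence on which $\gamma$, $\lambda_{1,2}$ and $\tilde\lambda_{1,2}$ converge. By (S5), (S7) and (S8), the limits satisfy

$$
\lambda_2^{n+2k}\le3\big(e^{-\epsilon\gamma}\tilde\lambda_1^{1-2\delta}\big)^n,\qquad\tilde\lambda_1^{n+2k}\le\lambda_1^n+2\big(e^{-\epsilon\gamma}\tilde\lambda_1^{1-2\delta}\big)^n .
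$$

Let $n\to\infty$ and then $k\to\infty$, so that $\delta\to0$. The first inequality gives $\lambda_2\le e^{-\epsilon\gamma}\tilde\lambda_1$, and the second gives $\tilde\lambda_1\le\lambda_1$. Hence

$$
\lambda_2/\lambda_1\le e^{-\epsilon\gamma}+o(1). \tag{S9}
$$

**Step 4: continuous time.** Write $E_j=E_j(K_U)$. The trial state $\Omega$ gives $0\le E_0\le4U$ and $\lambda_1\ge e^{-4\epsilon U}$. Segal's inequality $\|e^{X+Y}\|\le\|e^{X/2}e^Ye^{X/2}\|$ for Hermitian $X,Y$ [13], applied on the antisymmetric square, gives

$$
e^{-\epsilon(E_0+E_1)}\le\lambda_1\lambda_2 . \tag{S10}
$$

Let $\varphi$ be the normalized top eigenvector of $\mathcal T$. Put $\psi=A^{1/2}\varphi$ and $\chi=e^{-\epsilon UZ^2/2}$, so that $\|\chi\psi\|^2=\lambda_1$. Using $1-e^{-x}\ge xe^{-x}$ twice,

$$
1-\lambda_1=\langle\varphi|1-A|\varphi\rangle+\langle\psi|1-\chi^2|\psi\rangle\ge\epsilon\langle\psi|K|\psi\rangle+\epsilon U\langle\chi\psi|Z^2|\chi\psi\rangle .
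$$

Apply (S2) to $\chi$ and $\mathrm{sgn}(Z)\sqrt{1-\chi^2}$, for which $\eta^2\le\epsilon U/L$. Since $K\ge0$, this gives $\chi K\chi\le K+C\epsilon U$. Therefore

$$
\epsilon\lambda_1E_0\le1-\lambda_1+C\epsilon^2U .
$$

For small $\epsilon$ it follows that $\lambda_1\le e^{-\epsilon E_0+C_U\epsilon^2}$, where $C_U$ does not depend on $L$. Together with (S9) and (S10), this yields $E_1-E_0\ge\gamma-2C_U\epsilon-o(1)$. Letting $\epsilon\to0$ proves Proposition 1. ∎

## IV. From the pinned ring to the wheel

Let $S$ and $M$ be the total spin of the ring and its $z$-component. Define

$$
r(M)=\sqrt{(S+\tfrac12)^2-M^2},\qquad R=r(S^z)=\sqrt{(S^x)^2+(S^y)^2+\tfrac14}.
$$

Within a multiplet, $S^+$ takes $M$ to $M+1$ with amplitude $r(M+\frac12)$. In the $N$-particle sector of the wheel, the ring has $M=\bar M\pm\frac12$. Put

$$
\hat H=H-\mu\bar M-e(s),\qquad\mathcal F=H_0-\mu S^z-sR-e(s).
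$$

We have $S^x\le R$, and $r(\bar M)\le R+\sqrt L$ in this sector. Hence

$$
K\ge\mathcal F,\qquad\hat H\ge\mathcal F-C\sqrt L . \tag{S11}
$$

**Step 1: an energy barrier.** We claim that, for $s/2\le s'\le2s$,

$$
H_0-\mu S^z-s'R\ge e(s')-CL^{3/4}. \tag{S12}
$$

Given any state, measure $S^x$ and then $S^y$ weakly, with Kraus operators $(2\pi L)^{-1/4}e^{-(S^i-a_i)^2/4L}$ for $i=x,y$. Averaged over its outcome, each measurement is a rotation by a Gaussian angle of variance $1/4L$. These rotations change $H_0-\mu S^z$ by $O(\sqrt L)$ and $R^2$ by $O(L^{3/2})$. Since $\|\sqrt X-\sqrt Y\|\le\|X-Y\|^{1/2}$ [13], they change $R$ by $O(L^{3/4})$.

In the state with outcome $\mathbf a=(a_x,a_y)$, let $d^2=\langle(S^x-a_x)^2+(S^y-a_y)^2\rangle$. Then $\mathbb E\,d^2\le CL$, because each measurement contributes $L$ and the second displaces $S^x$ by $O(\sqrt L)$. Moreover,

$$
\langle R\rangle\le|\mathbf a|+d+\tfrac12\le\langle\mathbf a\cdot\mathbf S\rangle/|\mathbf a|+2d+\tfrac12 .
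$$

By rotation symmetry about $z$, $H_0-\mu S^z-s'\,\mathbf a\cdot\mathbf S/|\mathbf a|\ge e(s')$. Averaging over $\mathbf a$ proves (S12).

With $e'(s)=-mL$ and Lemma 1, we obtain

$$
\mathcal F\ge(s'-s)(R-mL)-CL(s'-s)^2-CL^{3/4}. \tag{S13}
$$

**Step 2: localization.** Let $S_0=(m^2L^2+\bar M^2)^{1/2}$. Define the *window* by

$$
|S-S_0|\le L^{9/10},\qquad|M-\bar M|\le L^{4/5}.
$$

Suppose $M$ lies in its window and $\pm(S-S_0)\ge\frac12L^{9/10}$. Then $\pm(R-mL)\ge cL^{9/10}$. Choosing $s'-s$ to be a small multiple of $\pm L^{-1/10}$ in (S13), we find $\mathcal F\ge cL^{4/5}$ on each of these two subspaces. On $|M-\bar M|\ge\frac12L^{4/5}$ we have $K_U\ge UL^{3/5}/4$.

Both $\hat H$ and $K_U$ have norm $O(L)$ and change $S$ and $M$ by at most two. So (S2), with cutoffs on the scales of the window, has error $o(1)$. By (S11) and the min–max principle, each eigenvalue $E_j$ of either operator obeys

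$$
\min\{E_j^{\rm w},\,cL^{3/5}\}-o(1)\le E_j\le E_j^{\rm w}, \tag{S14}
$$

where $E_j^{\rm w}$ is the eigenvalue of its compression to the window.

**Step 3: smooth dependence on $M$.** Let $\mathcal K$ be the direct sum of the multiplicity spaces of the spins $S$ in the window. In this step and the next we allow $|M-\bar M|\le3L^{4/5}$. In this range $S-|M|\ge cL$ and $r(M)=mL(1+o(1))$. Each $M$-sector, restricted to these spins, is a copy of $\mathcal K$.

The operator $H_0$ is a sum of zero components of spherical tensors of rank $0$, $1$ and $2$, each of norm $O(L)$. By the Wigner–Eckart theorem, the block of each tensor between $S$ and $S'$ is an $M$-independent operator times a scalar function. With $y_i=M/(S+i)$, these functions are:

| rank | $S'=S$ | $S'=S+1$ | $S'=S+2$ |
|---|---|---|---|
| 0 | $1$ | | |
| 1 | $y_0$ | $\sqrt{1-y_1^2}$ | |
| 2 | $1-3y_0y_1$ | $y_1\sqrt{1-y_1^2}$ | $\sqrt{(1-y_1^2)(1-y_2^2)}$ |

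The blocks with $S'<S$ are the adjoints. Each function has modulus at least $c$ at some $M$ of the multiplet, so the $M$-independent operators have norm $O(L)$.

The compression $H_0(M)$ to $\mathcal K$ therefore extends smoothly to real $M$ in our range. The operator

$$
F(M)=H_0(M)-\mu M-s\,r(M)-e(s)
$$

satisfies $\|F'\|\le C$ and $\|F''\|\le C/L$. Let $F_0\le F_1$ be the two lowest eigenvalues of $F(\bar M)$.

**Step 4: the pinned ring.** Write $x=(M-\bar M)/\sqrt L$ and $f(x)=F(M)$, so that $\|f''\|\le C$. Take a unit vector $\Phi=(\Phi_M)$ with $\Phi_M\in\mathcal K$. Completing the square in the hopping between neighboring $M$ gives

$$
\langle\Phi|K|\Phi\rangle=\sum_M\langle\Phi_M|f(x)|\Phi_M\rangle+\frac{sm}2(1+o(1))\,D+O(1/L), \tag{S15}
$$

where $D=L\sum_M\|\Phi_{M+1}-\Phi_M\|^2$.

*Upper bound.* Use trial states $\Phi_M\propto e^{-(x-x_0)^2/4w^2}\varphi$, with a unit vector $\varphi\in\mathcal K$ and $|x_0|\le2L^{3/10}$, truncated to our range. By Poisson summation, $x$ has mean $x_0$ and variance $w^2$, up to errors smaller than any power of $1/L$. Also $D=1/4w^2+o(1)$. Hence

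$$
\langle\Phi|K|\Phi\rangle\le\langle\varphi|f(x_0)|\varphi\rangle+\frac{sm}{8w^2}+Cw^2+o(1). \tag{S16}
$$

Take $x_0=0$ and $w^2=\sqrt{sm/8U}$, and let $\varphi$ range over the span of the two lowest eigenvectors of $f(0)$. This gives

$$
E_1(K_U)\le F_1+\sqrt{smU/2}+CU^{-1/2}+o(1). \tag{S17}
$$

*Lower bound.* Equation (S16) with $w=1$, together with $K\ge0$, gives $f(x)\ge-C$ for $|x|\le2L^{3/10}$. Choose a constant $C_1$ such that $a(x)=\langle\varphi|f(x)|\varphi\rangle+C_1$ exceeds $\sup|a''|$ for every unit $\varphi$. Taylor expansion of $a(x\pm1)$ then gives $|a'|\le a$. Therefore, throughout the window,

$$
f(x)\ge e^{-|x|}(F_0+C_1)-C_1 .
$$

At $U=1$ we have $E_0(K_1)\le4$. By (S14) and (S15), some $x$ then satisfies $e^{-|x|}(F_0+C_1)+x^2\le C_1+5$. It follows that

$$
|F_0|\le C,\qquad f(x)\ge F_0-C|x|\ge F_0-U^{1/4}x^2-CU^{-1/4}. \tag{S18}
$$

Now apply Cauchy–Schwarz to the identity

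$$
1=\sum_M(M+\tfrac12-\bar M)\big(\|\Phi_M\|^2-\|\Phi_{M+1}\|^2\big).
$$

This gives the uncertainty relation $D\,(4\langle x^2\rangle+1/L)\ge1$. Combining it with (S14), (S15) and (S18), we get for $U\ge2$

$$
E_0(K_U)\ge F_0+\sqrt{smU/2}-CU^{-1/4}-o(1). \tag{S19}
$$

The zero-point energies in (S17) and (S19) cancel, so

$$
F_1-F_0\ge E_1(K_U)-E_0(K_U)-CU^{-1/4}-o(1). \tag{S20}
$$

**Step 5: the wheel.** The compression of $\hat H$ acts on $\mathcal K\otimes\mathbb C^2$, where the second factor is the center site. Use the symmetric and antisymmetric states of that site. The diagonal blocks are then

$$
F(\bar M)+O(1/L)\qquad\text{and}\qquad F(\bar M)+2s\,r(\bar M)+O(1/L),
$$

and the off-diagonal blocks have norm $O(1)$. Since $r(\bar M)\ge cL$, the compression is bounded below by $(F(\bar M)-C/L)\oplus(F(\bar M)+cL)$. Trial states in the symmetric block give matching upper bounds. By (S14),

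$$
E_0(\hat H)=F_0+o(1),\qquad\min\{F_1,cL^{3/5}\}-o(1)\le E_1(\hat H)\le F_1+o(1). \tag{S21}
$$

With (S18), this proves the formula for $E_0(H)$ in Theorem 1.

The localization of Step 2 also shows that the ground state has weight $1-o(1)$ in the window. Since $S^+S^-=R^2-\frac14+S^z$, it follows that $\langle S^+S^-\rangle=m^2L^2(1+o(1))$.

For $i\ne j$ we have $|\langle h_i^\dagger h_j\rangle|\le\sqrt{\mathrm{Var}(n_j)}$. Summing over $i$ and $j$ shows that some site has $\mathrm{Var}(n_j)\ge c$. Equation (S1) with $O=n_j$ then gives $\Delta\le C$.

The minimum in (S21) is therefore $F_1$, and $\Delta=F_1-F_0+o(1)$. With (S20), this proves Proposition 2 and completes the proof of Theorem 1. ∎

## V. The clean ring: proof of Theorem 2

The ground state is unique, and hence translation invariant. Every ring site therefore has $\mathrm{Var}(n_j)\to\nu:=\rho(1-\rho)$. The operator $S^+h_\odot+S^-h_\odot^\dagger$ has norm $\sqrt{N(L+1-N)}$.

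**(a)** The lower bound is Theorem 1. For the upper bound, sum (S1) over $O=n_j$:

$$
\Delta\,L(\nu-o(1))\le t\sum_j\langle h_j^\dagger h_{j+1}+\mathrm{h.c.}\rangle+\tfrac s2\sqrt{N(L+1-N)} .
$$

Each bond expectation is at most $2\min(\rho,1-\rho)+o(1)\le4\nu+o(1)$. This gives the claim.

**(b)** At $V=-2t$, $H_0$ is the Heisenberg ferromagnet and commutes with the total spin. The ground state has $S=L/2$. The lowest one-magnon multiplet has $S=L/2-1$ and gives a level at distance

$$
s\Big[\sqrt{N(L+1-N)}-\sqrt{(N-1)(L-N)}\Big]+2t\Big(1-\cos\frac{2\pi}L\Big)+o(1).
$$

This tends to $s$ at $\rho=\frac12$. Part (a) supplies the matching lower bound.

**(c)** Let $g=-V-2t>0$. Up to a constant, $H_0$ is a nonnegative Heisenberg term plus $g/2$ times the number of domain walls. Comparison with a single droplet shows that the ground state has wall density at most $s/g+o(1)$.

Let $O$ be the particle number in a block of $\ell=\lfloor\nu g/2s\rfloor$ sites. Two sites of the block differ with probability at most $\ell s/g+o(1)$. Their covariance is therefore at least $\frac34\nu-o(1)$, and $\mathrm{Var}(O)\ge\frac34\nu\ell^2-o(1)$.

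Only two ring bonds and $\ell$ bonds to the center fail to commute with $O$. So (S1) gives

$$
\limsup_L\Delta\le\frac{2(2t+s\ell)}{3\nu\ell^2}=O(s^2).\qquad\blacksquare
$$
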